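\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[The sharp mass threshold]{The Sharp Mass Threshold for Positive Normalized Solutions of a Coupled Cubic Schr\"odinger System with Partial Confinement}
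\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the masses $(a_1,a_2)$ for which the system
\[
\begin{cases}
-\Delta u_1+|y|^2u_1=\lambda_1u_1+\mu_1u_1^3+2\beta u_1u_2^2,\\
-\Delta u_2+|y|^2u_2=\lambda_2u_2+\mu_2u_2^3+2\beta u_1^2u_2,
\end{cases}
\qquad (y,z)\in\R^2\times\R,
\]
has a positive solution with $\|u_i\|_2^2=a_i$. For all $\mu_1,\mu_2,\beta>0$ and every ray $(a_1,a_2)=\eps\rho$ there is a finite threshold $\eps^*(\rho)>0$. Below it there are two positive solutions, a local minimizer and a mountain pass solution. At the threshold there is at least one, and above it there is none. We give a max-min formula for $\eps^*(\rho)$ and explicit two-sided bounds. This extends the small-mass existence theorem of Tang, Sun and Liu to the optimal range, and it also gives the sharp threshold for the scalar cubic equation. The proof rests on a comparison principle for the Fourier transforms of the densities, together with the fact that every positive solution is a mixture of Gaussians.
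\end{abstract}

\maketitle

\section{Introduction}

Write $x=(y,z)\in\R^2\times\R$ and let $\mu_1,\mu_2,\beta>0$. We look for positive solutions of
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_1+|y|^2u_1=\lambda_1u_1+\mu_1u_1^3+2\beta u_1u_2^2,\qquad x\in\R^3,\\
-\Delta u_2+|y|^2u_2=\lambda_2u_2+\mu_2u_2^3+2\beta u_1^2u_2,\qquad x\in\R^3,
\end{cases}
\end{equation}
with prescribed masses
\begin{equation}\label{eq:masses}
\|u_1\|_2^2=a_1,\qquad \|u_2\|_2^2=a_2,\qquad a=(a_1,a_2)=\eps\rho .
\end{equation}
Here $\rho\in(0,\infty)^2$, $\eps>0$, and $\lambda_1,\lambda_2\in\R$ are unknown. Our aim is to find every $\eps$ for which a positive solution exists, and to obtain a mountain pass solution in the whole interior of that range.

Solutions of \eqref{eq:system} describe standing waves of a two-component attractive condensate in a waveguide, and the masses are the particle numbers. Numerical work on one component indicates that these states exist up to a critical particle number and then disappear \cite{CC,GFT}.

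Set $g_{11}=\mu_1$, $g_{22}=\mu_2$, $g_{12}=g_{21}=2\beta$, and
\[
G=(g_{ij}),\qquad |a|=a_1+a_2,\qquad H=-\Delta+|y|^2,\qquad V_i(u)=\sum_jg_{ij}|u_j|^2 .
\]
Then \eqref{eq:system} reads $Hu_i=\lambda_iu_i+V_i(u)u_i$. The energy space is $\cH=\{f\in H^1(\R^3)\mid |y|f\in L^2\}$, and $\cS_a$ is the set of $u\in\cH^2$ satisfying \eqref{eq:masses}. Functions are real unless stated otherwise. By a solution we mean a critical point on $\cS_a$ of
\[
E(u)=\tfrac12\bigl(K(u)+W(u)\bigr)-B(u),
\]
where
\[
K(u)=\|\nabla u\|_2^2,\qquad W(u)=\int|y|^2|u|^2\dd x,\qquad
B(u)=\frac14\sum_{i,j}g_{ij}\int|u_i|^2|u_j|^2\dd x .
\]
It is positive if both components are positive. The energy is unbounded below on $\cS_a$ and invariant under the axial translations $\tau_su(y,z)=u(y,z-s)$.

For the scalar equation, Bellazzini et al.\ \cite{BBJV} found a local minimizer at small mass and asked for a second solution. Wei and Wu \cite{WW} obtained it for small masses, and Jeanjean and Song \cite{JS} for masses below an explicit constant. Zhong \cite{Zhong} recently constructed a continuum of positive solutions covering all frequencies. In that work, existence and multiplicity at prescribed mass come from one connected component, while nonexistence comes from bounds on the whole solution set. Continuation alone does not show that the two ranges meet, since other components might carry larger masses.

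For the system, Jia, Li and Luo \cite{JLL} constructed stable local minimizers at small masses. The closest result to ours is that of Tang, Sun and Liu \cite[Theorem~1.1]{TSL}. They proved that for each $\rho$ and all sufficiently small $\eps$ there is a positive solution $v_\eps$ at a mountain pass level $m_\eps$, and that
\begin{equation}\label{eq:TSL}
\eps E(v_\eps)\to m_0(\rho),\qquad \eps K(v_\eps)\to6m_0(\rho),\qquad \eps W(v_\eps)\to0
\end{equation}
as $\eps\to0$. Here $m_0(\rho)>0$ is the infimum of $K^3/(54B^2)$ over the pairs in $H^1(\R^3)^2$ with masses $\rho$.

The optimal range is described by a linear problem. The spectrum of $H$ is $[2,\infty)$. Let
\[
\Lambda(V)=\inf\sigma(H-V),\qquad \cO=\{V\in L^2(\R^3)\mid\Lambda(V)<2\}.
\]
For $V\in\cO$, let $\psi_V$ be the positive $L^2$-normalized ground state of $H-V$, and put $P_V=\psi_V^2$. We write $\widehat f(k)=\int e^{-ik\cdot x}f(x)\dd x$ and
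\[
\cO_+=\{V\in\cO\mid \widehat V>0\text{ a.e. and }\widehat{P_V}>0\text{ on }\R^3\}.
\]
Finally, let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^3$, and set
\[
M=\|Q\|_2^2,\qquad \kappa_0=\frac{4M}{3\sqrt3}\approx14.5,\qquad \kappa_1=\frac{8\pi}{3^{1/4}}\approx19.1 .
\]

\begin{theorem}\label{thm:main}
Let $\mu_1,\mu_2,\beta>0$. There is a continuous function $\eps^*:(0,\infty)^2\to(0,\infty)$ such that the following holds for every $\rho\in(0,\infty)^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\eps<\eps^*(\rho)$, then \eqref{eq:system}--\eqref{eq:masses} has two positive solutions $u^+$ and $u^-$. The first is a local minimizer of $E$ on $\cS_a$ with $0<E(u^+)<|a|$. The second satisfies
\begin{equation}\label{eq:mp}
E(u^-)=c:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t))>E(u^+),
\end{equation}
where $\Gamma=\{\gamma\in C([0,1],\cS_a)\mid\gamma(0)=u^+,\ E(\gamma(1))<0\}$.
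\item If $\eps=\eps^*(\rho)$, there is at least one positive solution.
\item If $\eps>\eps^*(\rho)$, there is no positive solution.
\end{enumerate}
The threshold is given by
\begin{equation}\label{eq:formula}
\eps^*(\rho)=\max_{Y_1,Y_2\in\cO_+}\ \min_{i=1,2}\ \operatorname*{ess\,inf}_{k\in\R^3}\
\frac{\widehat{Y_i}(k)}{\sum_jg_{ij}\rho_j\widehat{P_{Y_j}}(k)} .
\end{equation}
In particular, it is nonincreasing in each of $\rho_1,\rho_2,\mu_1,\mu_2,\beta$. Moreover,
\begin{equation}\label{eq:bounds}
\frac{\kappa_0}{\max_i(G\rho)_i}\leq\eps^*(\rho)\leq\frac{\kappa_1|\rho|}{\rho\cdot G\rho}.
\end{equation}
\end{theorem}

Thus two positive solutions exist whenever both $\mu_1a_1+2\beta a_2$ and $2\beta a_1+\mu_2a_2$ are less than $\kappa_0$. None exists when the mass-weighted mean of these two numbers exceeds $\kappa_1$. The theorem contains the scalar case.

\begin{corollary}\label{cor:scalar}
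There is $\kappa^*\in[\kappa_0,\kappa_1]$ such that the problem $Hw=\lambda w+w^3$, $\|w\|_2^2=\kappa$, has two positive solutions in $\cH$ with different energies if $0<\kappa<\kappa^*$, at least one if $\kappa=\kappa^*$, and none if $\kappa>\kappa^*$.
\end{corollary}

In our normalization the computations in \cite{GFT} suggest $\kappa^*\approx17$, and $\kappa_1$ is the value predicted by the variational ansatz in \cite{CC}. The local minimization problem is also compact in the whole range.

\begin{corollary}\label{cor:compact}
Let $0<\eps<\eps^*(\rho)$. Then $u^+$ minimizes $E$ on a neighborhood $\cD$ in the complex mass sphere that is invariant under phases and axial translations. Every minimizing sequence in $\cD$ has a subsequence that converges in $\cH^2$ after common axial translations.
\end{corollary}

One might hope to replace ``two'' by ``exactly two'' in Theorem~\ref{thm:main}(i). This is false.

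\begin{proposition}\label{prop:four}
Let $\mu_1=\mu_2=\mu$, $0<2\beta<(\sqrt2-1)\mu$ and $\rho=(1,1)$. For all small $\eps>0$ there are at least four positive solutions, no two of which differ by a translation.
\end{proposition}

\begin{remark}
For small $\eps$, the level in \eqref{eq:mp} is the one found in \cite{TSL}. Indeed, \cite[Proposition~3.3]{TSL} states that for small $\eps$ the mountain pass level between nonnegative $p,e\in\cS_a$ equals $m_\eps$ whenever
\[
B(p)<\tfrac4{15}K(p),\qquad K(p)+W(p)<2m_0(\rho)/\eps,\qquad E(e)<0.
\]
By \eqref{eq:poh} below, $K(u^+)+W(u^+)<6|a|$, and then $B(u^+)/K(u^+)=O(\eps)$ by the Gagliardo-Nirenberg inequality. So $p=u^+$ is allowed, $c=m_\eps$, and $\eps E(u^-)\to m_0(\rho)$.
\end{remark}

The main point is to show that an arbitrary positive solution at one mass produces a mountain pass geometry at all smaller masses. For concave-convex problems such a conclusion follows from sub- and supersolutions \cite{ABC}. The pointwise order is of no use here, since two distinct densities with the same mass are never ordered. We order their Fourier transforms instead.

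Two facts make this possible. First, $|\widehat V|\leq\widehat Y$ implies $|\widehat{P_V}|\leq\widehat{P_Y}$. This is a correlation inequality. It is proved by Ginibre's duplication of variables \cite{Ginibre}, in the form with phases used in \cite{MMP}, and by a cone of positive operators as in \cite{Lieb}. Inequalities of this kind for Schr\"odinger operators with $\widehat V\geq0$ are due to Miyao \cite{Miyao}. Second, every positive solution is a mixture of Gaussians, so it is a supersolution for the Fourier order. Here we adapt an argument of Chen and Wang \cite{CW} for radial solutions of a quadratic system.

We then thicken the resulting order interval to a neighborhood in $\cS_a$ whose boundary has strictly higher energy. As in \cite{JS}, the critical points are limits of solutions of compact problems. The compactness theorem in \cite{JS} excludes one energy level. We prove a weighted $L^4$ estimate that gives compactness at every level.

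Section~\ref{sec:prelim} collects preliminary facts, and Section~\ref{sec:positive} studies arbitrary positive solutions. The comparison principle and the geometry are established in Section~\ref{sec:geometry}, and the two critical points are found in Section~\ref{sec:PS}. Section~\ref{sec:proof} proves the results stated above.

\section{Variational preliminaries}\label{sec:prelim}

Brackets denote the $L^2$ product or the associated quadratic form. In the Fourier variable, $\mathrm dk$ is Lebesgue measure divided by $(2\pi)^3$, so that $\|\widehat f\|_2=\|f\|_2$. We write $f_\pm=\max\{\pm f,0\}$, $u^\sharp=(|u_1|,|u_2|)$ and $(t\star u)(x)=t^{3/2}u(tx)$. Inequalities between pairs are componentwise. We split $K=K_y+K_z$ into its transverse and axial parts. The uncertainty principle in $y$ gives
\begin{equation}\label{eq:heis}
K_y(u)W(u)\geq|a|^2\qquad(u\in\cS_a).
\end{equation}

Multiplication by $V\in L^2$ is form compact relative to $H$, and $|\int Vf^2|\leq C\|V\|_2\|f\|_{\cH}^2$. Hence, for $V\in\cO$, the number $\Lambda(V)$ is a simple isolated eigenvalue with a positive eigenfunction. By perturbation theory \cite[Chapter~VII]{Kato}, $\cO$ is open in $L^2$ and $V\mapsto\psi_V$ is locally Lipschitz from $\cO$ to $\cH$.

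For $s>0$ let
\[
\chi_s(x)=\pi^{-1/2}e^{-|y|^2/2}\sqrt{s/2}\,\operatorname{sech}(sz),\qquad
\xi_s=(\sqrt{a_1}\chi_s,\sqrt{a_2}\chi_s).
\]
Then $\|\chi_s\|_2=1$, $\langle H\chi_s,\chi_s\rangle=2+s^2/3$ and $\|\chi_s\|_4^4=s/(6\pi)$. Therefore $\xi_s\in\cS_a$ and
\begin{equation}\label{eq:test}
E(\xi_s)=|a|\Bigl(1+\frac{s^2}6\Bigr)-\frac{s}{24\pi}\,a\cdot Ga,
\end{equation}
which is less than $|a|$ for small $s$. If $V\in L^2$ is nonnegative and nonzero, then $\int V\chi_s^2\geq s\int V\chi_1^2$ for $s\leq1$. Taking $s$ small shows that $V\in\cO$.

We also need an auxiliary axial trap. For $\delta\geq0$ put
\[
U_\delta=|y|^2+\delta z^2,\qquad H_\delta=-\Delta+U_\delta,\qquad W_\delta(u)=\int U_\delta|u|^2\dd x,
\]
and let $E_\delta$ be the energy with $W_\delta$ in place of $W$. For $\delta>0$ the form domain of $H_\delta$ is $\Sigma=\{f\in H^1\mid|x|f\in L^2\}$, which embeds compactly in $L^2\cap L^4$. A \emph{positive $\delta$-solution} is a pair of positive functions in the form domain satisfying
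\[
H_\delta u_i=\lambda_iu_i+V_i(u)u_i,\qquad i=1,2.
\]
By local regularity and the strong maximum principle, a nonnegative weak solution with two nonzero components is positive.

\begin{lemma}\label{lem:basic}
Let $u$ be a positive $\delta$-solution with masses $a$. Then $u_i$ is a ground state of $H_\delta-V_i(u)$, the components are Schwartz functions, and for some $c_0>0$
\begin{equation}\label{eq:coercive}
\langle(H_\delta-\lambda_i)f,f\rangle\geq c_0\|f\|_{H^1}^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:poh}
K(u)-W_\delta(u)=3B(u),\qquad 6E_\delta(u)=K(u)+5W_\delta(u).
\end{equation}
If $\delta=0$, then
\begin{equation}\label{eq:poh2}
E(u)\geq\sqrt{|a|^2+B(u)^2}-\tfrac12B(u).
\end{equation}
\end{lemma}

\begin{proof}
The operator $H_\delta-V_i(u)$ has a positive ground state with eigenvalue below $\inf\sigma(H_\delta)$. For $\delta=0$ this was just shown, and for $\delta>0$ it follows by testing with the ground state of $H_\delta$. The positive eigenfunction $u_i$ is not orthogonal to this ground state, so it is a multiple of it. Thus $\lambda_i<\inf\sigma(H_\delta)$, which gives \eqref{eq:coercive}.

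Let $\omega=b\min\{|x|,L\}$ and $f=e^\omega u_i$. Testing the equation with $e^{2\omega}u_i$, we obtain
\begin{align*}
c_0\|f\|_{H^1}^2&\leq\int\bigl(|\nabla\omega|^2+V_i(u)\bigr)f^2\\
&\leq\bigl(b^2+C\|V_i(u)\|_{L^2(|x|>R)}\bigr)\|f\|_{H^1}^2+e^{2bR}\int V_i(u)u_i^2 .
\end{align*}
Choose $b$ small and $R$ large, and let $L\to\infty$. Then $e^{b|x|}u_i\in H^1$. Since the coefficients grow polynomially, interior estimates on unit balls show that all derivatives decay exponentially.

We may therefore differentiate the energy along mass preserving dilations. The dilation $t\star u$ gives \eqref{eq:poh}. For $\delta=0$, separate dilations in $z$ and $y$ give $K_z=B$ and $K_y-W=2B$. Hence $E=\frac12(K_y+W)-\frac12B$, while $(K_y+W)^2=4B^2+4K_yW$. Now \eqref{eq:poh2} follows from \eqref{eq:heis}.
\end{proof}

\section{Symmetry, Fourier positivity and compactness}\label{sec:positive}

In this section $x=(x_1,x_2,x_3)$ with $x_3=z$. For a positive $\delta$-solution $u$, define the linearized operator and its form by
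\[
(\cL\zeta)_i=\bigl(H_\delta-\lambda_i-V_i(u)\bigr)\zeta_i-2u_i\sum_lg_{il}u_l\zeta_l,\qquad
\mathfrak q(\zeta)=\langle\cL\zeta,\zeta\rangle .
\]
Differentiating the system gives
\begin{equation}\label{eq:diff}
\cL(-\partial_ju)=(\partial_jU_\delta)u .
\end{equation}

We call $u$ \emph{centered} if it is even in each $x_j$ and $\partial_ju_i<0$ on $\{x_j>0\}$ for all $i,j$. The next lemma is a standard application of moving planes; see \cite{CWZZ} for the scalar equation.

\begin{lemma}\label{lem:symmetry}
Every positive $\delta$-solution is centered, after a common axial translation if $\delta=0$.
\end{lemma}

\begin{proof}
Fix $j$. Let $\Omega_t=\{x_j>t\}$, let $x^t$ be the reflection of $x$ in $\partial\Omega_t$, and put $u^t(x)=u(x^t)$. We allow $t\geq0$ if $U_\delta$ depends on $x_j$, and all $t\in\R$ otherwise. With $f_i(u)=V_i(u)u_i$, we have in $\Omega_t$
\begin{equation}\label{eq:planes}
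(H_\delta-\lambda_i)(u_i^t-u_i)=f_i(u^t)-f_i(u)+\bigl(U_\delta(x)-U_\delta(x^t)\bigr)u_i^t ,
\end{equation}
and the last term is nonnegative. Let $w_i=(u_i-u_i^t)_+\mathbf 1_{\Omega_t}$. Since $f_i$ is increasing in both variables,
\[
f_i(u)-f_i(u^t)\leq f_i(u)-f_i(u-w)\leq C|u|^2|w|\quad\text{in }\Omega_t .
\]
Testing \eqref{eq:planes} with $w_i$ and using \eqref{eq:coercive}, we find
\begin{equation}\label{eq:small}
\|w\|_{H^1}^2\leq C\|u\|_{L^4(\{w\neq0\})}^2\|w\|_{H^1}^2 .
\end{equation}
Thus $w=0$ for large $t$.

Let $t_0$ be the infimum of the allowed $t$ such that $u^s\geq u$ in $\Omega_s$ for all $s\geq t$. It is finite, since $u_i\in L^2$ is not monotone in $x_j$. By \eqref{eq:planes}, the strong maximum principle and $\beta>0$, there are two cases. Either $u_i^{t_0}>u_i$ in $\Omega_{t_0}$ for both $i$, or $u^{t_0}\equiv u$ and $U_\delta(x^{t_0})\equiv U_\delta(x)$.

In the first case, if some $t<t_0$ were allowed, then $\mathbf 1_{\{w\neq0\}}\to0$ a.e.\ as $t\uparrow t_0$. By \eqref{eq:small} this would contradict the definition of $t_0$. Consequently, if $U_\delta$ does not depend on $x_j$, then $u^{t_0}\equiv u$, and we translate $t_0$ to $0$. If $U_\delta$ depends on $x_j$, then $t_0=0$, and the same argument in the opposite direction shows that $u$ is even.

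In either situation $-\partial_ju_i\geq0$ on $\{x_j>0\}$. By \eqref{eq:diff} and the strong maximum principle, the inequality is strict.
\end{proof}

\begin{lemma}\label{lem:half}
Let $u$ be a centered positive $\delta$-solution. Then $\mathfrak q(\zeta)\geq0$ for every $\zeta$ in the form domain that vanishes on one of the half-spaces $\{x_j\leq0\}$. In particular,
\begin{equation}\label{eq:weighted}
2\mu_i\int z^2u_i^4\dd x\leq\|u_i\|_2^2,\qquad i=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\zeta$ smooth with compact support in $\{x_j>0\}$. There $\phi=-\partial_ju$ is positive and $\cL\phi\geq0$, by \eqref{eq:diff}. Test the $i$th inequality with $\zeta_i^2/\phi_i$. Since $\nabla\phi_i\cdot\nabla(\zeta_i^2/\phi_i)\leq|\nabla\zeta_i|^2$, we obtain
\[
\langle(H_\delta-\lambda_i-V_i(u))\zeta_i,\zeta_i\rangle\geq2\sum_lg_{il}\int u_iu_l\frac{\phi_l}{\phi_i}\zeta_i^2 .
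\]
Summing over $i$ and using $\frac{\phi_l}{\phi_i}\zeta_i^2+\frac{\phi_i}{\phi_l}\zeta_l^2\geq2\zeta_i\zeta_l$ gives $\mathfrak q(\zeta)\geq0$.

Now take $\zeta_i=z_+u_i$ and let the other component be zero. Then
\[
0\leq\mathfrak q(\zeta)=\int_{\{z>0\}}u_i^2-2\mu_i\int_{\{z>0\}}z^2u_i^4 .
\]
Since $u_i$ is even in $z$, this is \eqref{eq:weighted}.
\end{proof}

We next carry the complete monotonicity argument of \cite[Section~3]{CW} over to nonradial solutions. We differentiate with respect to each squared coordinate, and the trap contributes a term of the favorable sign.

\begin{proposition}\label{prop:gauss}
Let $\delta=0$ and let $u$ be a centered positive solution. There are finite positive measures $\nu_i$ on $(0,\infty)^3$ such that
\begin{equation}\label{eq:mixture}
u_i(x)=\int e^{-s_1x_1^2-s_2x_2^2-s_3x_3^2}\dd\nu_i(s).
\end{equation}
In particular, $\widehat{u_i^2}(k)>0$ for every $k\in\R^3$.
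\end{proposition}

\begin{proof}
\step{1} Let $D_j=-(2x_j)^{-1}\partial_j$. This is the derivation $-\partial/\partial(x_j^2)$, and it preserves the Schwartz functions that are even in each coordinate. For a multi-index $\alpha$ put $w_i^\alpha=D^\alpha u_i$. On such functions,
\[
D^\alpha\partial_j^2=\Bigl(\partial_j^2+\frac{2\alpha_j}{x_j}\partial_j\Bigr)D^\alpha,\qquad
D^\alpha(x_j^2f)=x_j^2D^\alpha f-\alpha_jD^{\alpha-e_j}f .
\]
Let $\alpha\neq0$. Apply $D^\alpha$ to the system and set $\varphi=x^\alpha w^\alpha$. In the region $\Omega=\{x\mid x_j>0\text{ whenever }\alpha_j\geq1\}$ we get
\begin{equation}\label{eq:alpha}
(\cL\varphi)_i+\sum_{j=1}^3\frac{\alpha_j(\alpha_j-1)}{x_j^2}\varphi_i=x^\alpha F_i,\qquad
F_i=\sum_{j=1}^2\alpha_jw_i^{\alpha-e_j}+R_i .
\end{equation}
Here $R_i$ collects the terms in the Leibniz expansion of $D^\alpha\sum_lg_{il}u_l^2u_i$ in which all three factors have order less than $|\alpha|$. Its coefficients are positive.

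\step{2} We prove by induction on $|\alpha|$ that $w_i^\alpha\geq0$. For $|\alpha|\leq1$ this holds because $u$ is positive and centered. Let $|\alpha|\geq2$, so that $F_i\geq0$ by the induction hypothesis.

The Schwartz function $\varphi$ vanishes on $\partial\Omega$ and is divisible by $x_j^2$ when $\alpha_j\geq2$. We can therefore test \eqref{eq:alpha} with $\zeta_i=(\varphi_i)_-\mathbf 1_\Omega\in\cH$. Since
\[
\langle\cL\varphi,\zeta\rangle=-\mathfrak q(\zeta)-2\sum_{i,l}g_{il}\int u_iu_l(\varphi_l)_+\zeta_i\leq-\mathfrak q(\zeta),
\]
we obtain
\[
\mathfrak q(\zeta)+\sum_j\alpha_j(\alpha_j-1)\int\frac{|\zeta|^2}{x_j^2}+\sum_i\int x^\alpha F_i\zeta_i\leq0 .
\]
By Lemma~\ref{lem:half} all three terms are nonnegative, so all vanish. If some $\alpha_j\geq2$, the second term gives $\zeta=0$. Otherwise $\alpha\in\{0,1\}^3$ and
\[
F_i\geq\mu_iu_i^{3-|\alpha|}\prod_{j:\,\alpha_j=1}D_ju_i>0\quad\text{in }\Omega,
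\]
so the third term gives $\zeta=0$. Thus $w^\alpha\geq0$ in $\Omega$, and by evenness in $\R^3$.

\step{3} We have shown that $u_i$ is a completely monotone function of $(x_1^2,x_2^2,x_3^2)$ on $(0,\infty)^3$. By the Bernstein theorem in several variables \cite[Section~4.2]{Bochner}, such a function is the Laplace transform of a positive measure $\nu_i$ on $[0,\infty)^3$. The measure is finite because $u_i$ is bounded. It does not charge $\{s_1s_2s_3=0\}$ because $u_i\in L^1$. This proves \eqref{eq:mixture}. Finally, $u_i^2$ has the same form with the measure $\nu_i*\nu_i$, and each Gaussian has a positive Fourier transform.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $0\leq\delta_n\to0$. Let $u_n$ be centered positive $\delta_n$-solutions whose masses tend to $a\in(0,\infty)^2$, with $\sup_nE_{\delta_n}(u_n)<\infty$. Then a subsequence converges in $\cH^2$ to a positive solution $u\in\cS_a$ of \eqref{eq:system}, and $E_{\delta_n}(u_n)\to E(u)$ along it.
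\end{proposition}

\begin{proof}
By \eqref{eq:poh}, $K(u_n)+W_{\delta_n}(u_n)$ is bounded. Testing the equations with $u_{i,n}$ shows that the multipliers are bounded. We may assume that $u_n\rightharpoonup u$ in $\cH^2$ and $\lambda_{i,n}\to\lambda_i$.

The mass in $\{|y|>R\}$ is at most $CR^{-2}$. By \eqref{eq:weighted} and the Cauchy-Schwarz inequality,
\[
\int_{\{|y|\leq R,\ |z|>L\}}u_{i,n}^2\leq\Bigl(\int z^2u_{i,n}^4\Bigr)^{1/2}\Bigl(\frac{2\pi R^2}L\Bigr)^{1/2}\leq\frac{CR}{\sqrt L}.
\]
Hence $u_n\to u$ in $L^2$, and by interpolation in $L^4$. The limit belongs to $\cS_a$, is nonnegative and solves \eqref{eq:system}, so it is positive. Finally,
\[
K(u_n)+W_{\delta_n}(u_n)=\sum_i\lambda_{i,n}\|u_{i,n}\|_2^2+4B(u_n)\longrightarrow K(u)+W(u).
\]
With weak lower semicontinuity, this gives both assertions.
\end{proof}

\section{Fourier comparison and the mountain pass geometry}\label{sec:geometry}

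We begin with the correlation inequality. No symmetry of $V$ is assumed.

\begin{lemma}\label{lem:comparison}
If $V,Y\in\cO$ and $|\widehat V|\leq\widehat Y$ a.e., then $|\widehat{P_V}|\leq\widehat{P_Y}$ on $\R^3$.
\end{lemma}

\begin{proof}
Multiply $\widehat V$ and $\widehat Y$ by $\mathbf 1_{\{|k|\leq R\}}$. The resulting real potentials converge in $L^2$ as $R\to\infty$, so their ground state densities converge in $L^1$. We may thus assume $\widehat Y\in L^1$. Then $V$ and $Y$ are bounded, $Y$ is even, and for suitable phases $\vartheta_k$,
\[
Y(x)=\int\widehat Y(k)\cos(k\cdot x)\dd k,\qquad V(x')=\int|\widehat V(k)|\cos(k\cdot x'+\vartheta_k)\dd k .
\]
The function $\Psi=\psi_Y(x)\psi_V(x')$ is the simple ground state of
\[
\mathbb H=H_x+H_{x'}-\mathcal V,\qquad \mathcal V=Y(x)+V(x'),
\]
on $L^2(\R^6)$. Make the orthogonal change of variables $x=(p-q)/\sqrt2$, $x'=(p+q)/\sqrt2$. Since the trap is quadratic, $H_x+H_{x'}=H_p+H_q$. Put
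\[
C_{k,\vartheta}(p)=\cos\Bigl(\frac{k\cdot p}{\sqrt2}+\frac\vartheta2\Bigr),\qquad
S_{k,\vartheta}(p)=\sin\Bigl(\frac{k\cdot p}{\sqrt2}+\frac\vartheta2\Bigr).
\]
Then
\begin{equation}\label{eq:trig}
\begin{aligned}
\cos(k\cdot x)+\cos(k\cdot x'+\vartheta)&=2C_{k,\vartheta}(p)C_{k,\vartheta}(q),\\
\cos(k\cdot x)-\cos(k\cdot x'+\vartheta)&=2S_{k,\vartheta}(p)S_{k,\vartheta}(q).
\end{aligned}
\end{equation}
It follows that
\[
\mathcal V=\int\Bigl[(\widehat Y+|\widehat V|)\,C_{k,\vartheta_k}(p)C_{k,\vartheta_k}(q)+(\widehat Y-|\widehat V|)\,S_{k,\vartheta_k}(p)S_{k,\vartheta_k}(q)\Bigr]\dd k ,
\]
and both coefficients are nonnegative.

Identify a function of $(p,q)$ in $L^2(\R^6)$ with the Hilbert-Schmidt operator having that kernel. Let $\mathcal C$ be the closed convex cone of positive semidefinite operators. For bounded real $f$, multiplication by $f(p)f(q)$ acts as $\Phi\mapsto f\Phi f$ and preserves $\mathcal C$. Hence so does multiplication by $\mathcal V$, and by $e^{t\mathcal V}$ for $t\geq0$. The semigroup $e^{-t(H_p+H_q)}$ acts as $\Phi\mapsto e^{-tH}\Phi e^{-tH}$ and also preserves $\mathcal C$. By the Trotter formula, $e^{-t\mathbb H}$ preserves $\mathcal C$.

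Take $\Phi=\chi_1(p)\chi_1(q)\in\mathcal C$. As $t\to\infty$,
\[
e^{t(\Lambda(Y)+\Lambda(V))}e^{-t\mathbb H}\Phi\longrightarrow\langle\Phi,\Psi\rangle\Psi,
\]
and $\langle\Phi,\Psi\rangle>0$. Thus $\Psi\in\mathcal C$.

Since $P_Y$ is even, \eqref{eq:trig} gives, for all $k$ and $\vartheta$,
\[
\widehat{P_Y}(k)-\operatorname{Re}\bigl(e^{-i\vartheta}\widehat{P_V}(k)\bigr)
=2\iint\Psi^2\,S_{k,\vartheta}(p)S_{k,\vartheta}(q)\dd p\dd q .
\]
The integral is the trace of the product of the positive semidefinite operators $\Psi$ and $S_{k,\vartheta}\Psi S_{k,\vartheta}$, so it is nonnegative. Choosing $\vartheta=\arg\widehat{P_V}(k)$ finishes the proof.
\end{proof}

\begin{definition}\label{def:super}
A \emph{supersolution at the masses} $A\in(0,\infty)^2$ is a pair $Y_1,Y_2\in\cO_+$ such that
\[
\widehat{Y_i}\geq\sum_jg_{ij}A_j\widehat{P_{Y_j}}\quad\text{a.e.},\qquad i=1,2 .
\]
\end{definition}

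If $u\in\cS_A$ is a centered positive solution and $Y_i=V_i(u)$, then $u_i^2=A_iP_{Y_i}$ by Lemma~\ref{lem:basic}. Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:gauss} therefore give the implication
\begin{equation}\label{eq:sol-super}
\text{a positive solution in }\cS_A\text{ exists}\ \Longrightarrow\ \text{a supersolution at }A\text{ exists}.
\end{equation}
The geometry that we need is the following.

\begin{definition}\label{def:well}
A continuous function $\Theta:\cS_a\to[0,\infty)$ \emph{defines a well} $\cD=\{\Theta\leq1\}$ if:
\begin{enumerate}[label=(\alph*)]
\item $\Theta(u^\sharp)=\Theta(u)$, and $\Theta(u)\leq\liminf\Theta(u_n)$ whenever $u_n\to u$ weakly in $\cH^2$ and strongly in $L^2$;
\item $E$ is bounded below and coercive on $\cD$;
\item $m:=\inf_{\cD}E$ satisfies $m<|a|$ and $m<\inf_{\{\Theta=1\}}E$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:well}
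Let $(Y_1,Y_2)$ be a supersolution at $A$, let $P_i=P_{Y_i}$, and let $0<\theta<1$. There is $r>0$ such that, for all $a\in(0,\infty)^2$ with $a\leq\theta A$, the function $\Theta=\max\{\Theta_1,\Theta_2\}$ with
\[
\Theta_i(u)=\frac{\|h_i(u)\|_2}{r},\qquad h_i(u)=\Bigl(a_i^{-1}\bigl|\widehat{u_i^2}\bigr|-\theta^{-1}\widehat{P_i}\Bigr)_+,
\]
defines a well in $\cS_a$. Moreover, for $u\in\cD$ and $i=1,2$,
\begin{equation}\label{eq:barrier}
E(u)-m\geq\frac12\bigl\langle\bigl(H-V_i(u)-\Lambda(V_i(u))\bigr)u_i,u_i\bigr\rangle+\frac{\mu_ia_i^2r^2}4\Bigl(\Theta_i(u)-\frac12\Bigr)_+^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\cD$, fix $i$, and put $V=V_i(u)\in\cO$. Let $u'\in\cS_a$ be obtained from $u$ by replacing $u_i$ with $\sqrt{a_i}\,\psi_V$.

\step{1} We choose $r$, independently of $a$ and $u$, so that $\Theta_i(u')\leq\frac12$. Define $Y$ by
\[
\widehat Y=\widehat{Y_i}+\sum_jg_{ij}A_jh_j(u).
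\]
The functions $h_j(u)$ are real and even, so $Y$ is real. Since $a\leq\theta A$,
\[
|\widehat V|\leq\sum_jg_{ij}a_j\bigl(\theta^{-1}\widehat{P_j}+h_j(u)\bigr)\leq\widehat Y .
\]
Also $\|Y-Y_i\|_2\leq Cr$. For small $r$ we thus have $Y\in\cO$ and $\|\psi_Y-\psi_{Y_i}\|_{\cH}\leq Cr$. By the H\"older and Sobolev inequalities, the difference $Z=P_Y-P_i=(\psi_Y-\psi_{Y_i})(\psi_Y+\psi_{Y_i})$ satisfies
\[
\|Z\|_1+\|\nabla Z\|_{3/2}\leq C_1r ,
\]
where $C_1$ depends only on $G$, $A$ and the supersolution. Lemma~\ref{lem:comparison} gives $|\widehat{P_V}|\leq\widehat{P_i}+|\widehat Z|$. Consequently,
\begin{equation}\label{eq:excess}
h_i(u')\leq\bigl(|\widehat Z|-(\theta^{-1}-1)\widehat{P_i}\bigr)_+ .
\end{equation}

For high frequencies, the H\"older and Hausdorff-Young inequalities give
\[
\|\widehat Z\|_{L^2(|k|>R)}\leq\bigl\||k|\widehat Z\bigr\|_3\,\bigl\||k|^{-1}\bigr\|_{L^6(|k|>R)}\leq C_2R^{-1/2}r .
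\]
Fix $R$ with $C_2R^{-1/2}\leq\frac12$. Since each $\widehat{P_j}$ is continuous and positive, we can then decrease $r$ so that
\[
C_1r\leq(\theta^{-1}-1)\min_{j=1,2}\ \min_{|k|\leq R}\widehat{P_j}(k).
\]
As $|\widehat Z|\leq C_1r$, the right side of \eqref{eq:excess} vanishes for $|k|\leq R$. Hence $\|h_i(u')\|_2\leq r/2$, as required. The other component is unchanged, so $u'\in\cD$.

\step{2} We verify the properties of a well. The function $\Theta_i$ depends only on $u_i^2$, and by Plancherel's theorem it is $(a_ir)^{-1}$-Lipschitz in $u_i^2\in L^2$. This gives continuity and (a). On $\cD$ we have $\|u_i^2\|_2\leq a_i(\theta^{-1}\|P_i\|_2+r)$, so $B$ is bounded and (b) holds. Since $\Theta(\xi_s)\leq r^{-1}\|\chi_s\|_4^2$,
\begin{equation}\label{eq:xi-in}
\xi_s\in\cD\quad\text{for }0<s\leq6\pi r^2 .
\end{equation}
By \eqref{eq:test}, $m<|a|$.

Finally, $B$ is a quadratic polynomial in $u_i^2$, and expanding it yields the identity
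\[
E(u)-E(u')=\frac12\langle(H-V-\Lambda(V))u_i,u_i\rangle+\frac{\mu_i}4\bigl\|u_i^2-(u_i')^2\bigr\|_2^2 .
\]
By Step~1, $E(u')\geq m$ and $\|u_i^2-(u_i')^2\|_2\geq a_ir(\Theta_i(u)-\frac12)_+$. This proves \eqref{eq:barrier}. The first term on its right side is nonnegative, so
\[
\inf_{\{\Theta=1\}}E\geq m+\frac{r^2}{16}\min_i\mu_ia_i^2,
\]
which completes (c).
\end{proof}

To start the argument, we need one well that does not come from a supersolution. We use the sharp Gagliardo-Nirenberg inequality \cite{Weinstein},
\begin{equation}\label{eq:GN}
\|f\|_4^4\leq\frac4{3\sqrt3\,M}\|f\|_2\|\nabla f\|_2^3 .
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that $g_{ij}=1$ for all $i,j$ and that $|a|\leq\kappa_0$. Then $\Theta=K_y/(3|a|)$ defines a well in $\cS_a$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:GN} to $f(y,tz)$ and optimize in $t$. This gives
\[
\|f\|_4^4\leq2M^{-1}\|f\|_2\|\nabla_yf\|_2^2\|\partial_zf\|_2 .
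\]
With $f=|u|$ we obtain $B\leq|a|^{1/2}K_yK_z^{1/2}/(2M)$, which proves (b). Property (a) is clear. Minimizing over $K_z$ and using \eqref{eq:heis}, we find on $\{K_y=3|a|\}$
\[
E\geq\frac12(K_y+W)-\frac{|a|}{8M^2}K_y^2\geq\frac53|a|-\frac{9|a|^3}{8M^2}\geq|a| .
\]
Since $\Theta(\xi_s)=\frac13$, property (c) follows from \eqref{eq:test}.
\end{proof}

\section{Palais-Smale sequences and the two critical points}\label{sec:PS}

\begin{proposition}\label{prop:two}
Suppose that $\Theta$ defines a well in $\cS_a$. Then there are positive solutions $u^+,u^-\in\cS_a$ such that $\Theta(u^+)<1$, $E(u^+)=m>0$, and \eqref{eq:mp} holds.
\end{proposition}

\begin{proof}
Fix a nonnegative $\eta\in C_c^\infty(\R)$ equal to one near $0$. Let $\pi_Ru$ be obtained by multiplying $u\in\cS_a$ by $\eta(z/R)$ and restoring the mass of each component. As $R\to\infty$, we have $\pi_Ru\to u$ in $\cH^2$, uniformly on compact subsets of $\cS_a$. Put $X=\cS_a\cap\Sigma^2$, with the topology of $\Sigma^2$.

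\step{1} We construct $u^+$. Points of $\cD$ with energy close to $m$ satisfy $\Theta<1$. Applying $\pi_R$ to them shows that $\inf_{\cD\cap X}E_\delta\to m$ as $\delta\downarrow0$. By (a), (b) and the compact embedding of $\Sigma$, this infimum is attained at a nonnegative $u_\delta$. For small $\delta$, (c) gives $\Theta(u_\delta)<1$, so $u_\delta$ is a positive $\delta$-solution. It is centered by Lemma~\ref{lem:symmetry}.

Proposition~\ref{prop:compact} now provides a positive solution $u^+\in\cD$ with $E(u^+)=m$. By (c), $\Theta(u^+)<1$, so $u^+$ is a local minimizer. By Lemma~\ref{lem:basic}, $m>0$ and $u^+\in X$.

\step{2} We approximate the level $c$. The class $\Gamma$ is nonempty, since $E(t\star u^+)\to-\infty$ as $t\to\infty$. Because $m>0$, every path in $\Gamma$ leaves $\cD$ and meets $\{\Theta=1\}$. Hence $c>m$.

Given $n$, choose $\gamma\in\Gamma$ with $\max E\circ\gamma<c+\frac1n$. Replacing $\gamma$ by $\gamma^\sharp$, we may assume that it is nonnegative. For large $R$, join $u^+$ to $\pi_Ru^+$ by the normalized segment and continue along $\pi_R\gamma$. This is a continuous path in $X$ from $u^+$ to a nonnegative point $e_n$. Along it $E<c+\frac1n$, and $E(e_n)<0$.

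Choose $\delta_n\in(0,\frac1n)$ so small that these two inequalities remain true for $E_{\delta_n}$, and $E_{\delta_n}(u^+)<c$. Let $c_n$ be the mountain pass level of $E_{\delta_n}$ on $X$ between $u^+$ and $e_n$. All such paths belong to $\Gamma$, and $E_{\delta_n}\geq E$. Therefore
\[
\max\{E_{\delta_n}(u^+),E_{\delta_n}(e_n)\}<c\leq c_n<c+\tfrac1n .
\]

\step{3} Fix $n$ and write $\delta=\delta_n$. We find a positive $\delta$-solution at the level $c_n$. Following \cite{Jeanjean}, consider on $\R\times X$ the $C^1$ functional
\[
\widetilde E(s,w)=E_\delta(e^s\star w)=\tfrac12e^{2s}K(w)+\tfrac12e^{-2s}W_\delta(w)-e^{3s}B(w).
\]
Its mountain pass level between $(0,u^+)$ and $(0,e_n)$ is $c_n$. It has a minimizing sequence of paths of the form $(0,\gamma_l)$ with $\gamma_l\geq0$.

The minimax principle \cite[Theorem~3.2]{Ghoussoub} gives a Palais-Smale sequence $(s_l,w_l)$ at the level $c_n$ whose distance from these paths tends to zero. In particular, $s_l\to0$ and the negative parts of $w_l$ tend to zero in $L^2$. The identity
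\[
6\widetilde E-2\partial_s\widetilde E=e^{2s}K+5e^{-2s}W_\delta
\]
shows that $\{w_l\}$ is bounded in $\Sigma^2$. Since $s_l\to0$, it is a Palais-Smale sequence for $E_\delta$ on $X$, and its multipliers are bounded. By the compact embedding, a subsequence converges in $\Sigma^2$ to a nonnegative critical point $u_n\in X$ with $E_{\delta_n}(u_n)=c_n$.

Each $u_n$ is a centered positive $\delta_n$-solution. Letting $n\to\infty$ in Proposition~\ref{prop:compact}, we obtain a positive solution $u^-\in\cS_a$ with $E(u^-)=c$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

The remaining ingredient is a bound on the masses of supersolutions.

\begin{lemma}\label{lem:upper}
If there is a supersolution at $A$, then $A\cdot GA\leq\kappa_1|A|$.
\end{lemma}

\begin{proof}
Write $A=\eps_1\rho$ with $|\rho|=1$. Fix $\theta\in(0,1)$ and put $\bar\eps=\theta\eps_1$. For $0<\eps<\bar\eps$, the well at $\eps\rho$ given by Proposition~\ref{prop:well} equals $\sqrt\eps\,\cD_1$, where $\cD_1\subset\cS_\rho$ does not depend on $\eps$. Hence
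\[
e(\eps):=\frac1\eps\inf_{\sqrt\eps\,\cD_1}E=\inf_{v\in\cD_1}\Bigl(\tfrac12\bigl(K(v)+W(v)\bigr)-\eps B(v)\Bigr)
\]
is concave and less than $1$. By Proposition~\ref{prop:two}, the infimum is attained at $u_\eps^+/\sqrt\eps$, where $u_\eps^+$ is a positive solution. Put $\tau=B(u_\eps^+)/\eps>0$. Then $e$ is strictly decreasing, and $-\eps e'(\eps)=\tau$ wherever $e$ is differentiable.

Write $\tau=\frac12(t-t^{-1})$ with $t>1$. Inequality \eqref{eq:poh2} becomes
\begin{equation}\label{eq:F}
e(\eps)\geq\sqrt{1+\tau^2}-\frac\tau2=F(t),\qquad F(t):=\frac t4+\frac3{4t}.
\end{equation}
On $[1,\sqrt3]$ the function $F$ decreases from $1$ to its minimum $\sqrt3/2$. Since $e$ is strictly decreasing, $\sqrt3/2<e<1$ on $(0,\bar\eps)$. We can therefore define a locally Lipschitz function $\sigma(\eps)\in(1,\sqrt3)$ by $F(\sigma)=e$.

By \eqref{eq:F}, $t\geq\sigma$. Thus, for almost every $\eps$,
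\[
\eps\sigma'=\frac{\tau}{|F'(\sigma)|}\geq\frac{2\sigma(\sigma^2-1)}{3-\sigma^2}=\frac{2T(\sigma)}{T'(\sigma)},\qquad
T(\sigma):=\frac{\sigma^2-1}{4\sigma^3}.
\]
Consequently, $T(\sigma(\eps))/\eps^2$ is nondecreasing.

For small $\eps$, \eqref{eq:xi-in} allows us to use \eqref{eq:test} with $s=\eps\,\rho\cdot G\rho/(8\pi)$. This gives
\[
e(\eps)\leq1-b\eps^2,\qquad b=\frac{(\rho\cdot G\rho)^2}{384\pi^2}.
\]
The function $T$ increases on $[1,\sqrt3]$, and $T(\sigma)/(1-F(\sigma))\to1$ as $\sigma\to1$. Hence the limit of $T(\sigma(\eps))/\eps^2$ at $0$ is at least $b$. By monotonicity,
\[
b\eps^2\leq T(\sigma(\eps))\leq T(\sqrt3)=\frac1{6\sqrt3}\qquad(0<\eps<\bar\eps).
\]
Letting $\eps\to\bar\eps$ and then $\theta\to1$ gives $\eps_1\,\rho\cdot G\rho\leq\kappa_1$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
\eps^*(\rho)=\sup\{\eps>0\mid\text{there is a supersolution at }\eps\rho\}.
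\]

\step{1} We prove \eqref{eq:bounds}. The upper bound is Lemma~\ref{lem:upper}. For the lower bound, apply Lemma~\ref{lem:first} and Proposition~\ref{prop:two} to the system with all $g_{ij}=1$ and total mass $\kappa_0$. We obtain a centered positive solution $u$. Both components are ground states of $H-Y$ with $Y=u_1^2+u_2^2$, so $Y=\kappa_0P_Y$. By Proposition~\ref{prop:gauss}, $Y\in\cO_+$. For the original matrix $G$, the pair $(Y,Y)$ is a supersolution at every $A$ with $\max_i(GA)_i\leq\kappa_0$. This is the lower bound.

\step{2} Let $0<\eps<\eps^*(\rho)$. There is a supersolution at $\eps_1\rho$ for some $\eps_1>\eps$. Proposition~\ref{prop:well} with $\theta=\eps/\eps_1$ gives a well in $\cS_{\eps\rho}$, and Proposition~\ref{prop:two} gives (i).

Next let $\eps_n\uparrow\eps^*(\rho)$. The corresponding centered local minimizers have energies less than $\eps_n|\rho|$. Proposition~\ref{prop:compact} with $\delta_n=0$ gives (ii). Assertion (iii) follows from \eqref{eq:sol-super}.

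\step{3} By (ii) and \eqref{eq:sol-super}, the supremum defining $\eps^*(\rho)$ is attained. By Definition~\ref{def:super}, this is \eqref{eq:formula}. The formula shows the stated monotonicity, and that $\eps^*$ is homogeneous of degree $-1$. Therefore $t^{-1}\rho\leq\rho'\leq t\rho$ implies $t^{-1}\eps^*(\rho)\leq\eps^*(\rho')\leq t\eps^*(\rho)$. Hence $\eps^*$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Take $g_{ij}=1$ and $\rho=(\frac12,\frac12)$. The two components of a positive solution are ground states of the same operator and have the same mass. So the positive solutions with masses $\kappa\rho$ are exactly the pairs $(w,w)/\sqrt2$, where $w$ is a positive scalar solution of mass $\kappa$, and the energies agree. Apply Theorem~\ref{thm:main} and set $\kappa^*=\eps^*(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Extend the well of Proposition~\ref{prop:well} to complex pairs by writing $|u_i|^2$ for $u_i^2$. The infimum $m$ is unchanged, and the proof of \eqref{eq:barrier} still applies.

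Let $\{u_n\}\subset\cD$ be minimizing. It is bounded, $\limsup\Theta(u_n)\leq\frac12$ by \eqref{eq:barrier}, and $\liminf B(u_n)\geq|a|-m>0$. We use the standard consequence of Lions' lemma that a bounded sequence in $\cH^2$ which does not tend to zero in $L^4$ has a nonzero weak limit after axial translations, along a subsequence \cite{BBJV,TSL}. We may thus assume that $u_n\rightharpoonup u\neq0$ and $\Lambda(V_i(u_n))\to\lambda_i$.

\step{1} The forms of $H-V_i(u_n)-\Lambda(V_i(u_n))$ are nonnegative and uniformly bounded on $\cH$. By \eqref{eq:barrier}, their values at $u_{i,n}$ tend to zero. By the Cauchy-Schwarz inequality for these forms,
\begin{equation}\label{eq:approx}
\bigl(H-V_i(u_n)-\Lambda(V_i(u_n))\bigr)u_{i,n}\to0\quad\text{in }\cH' .
\end{equation}
In the limit, $H-V_i(u)-\lambda_i$ is nonnegative and annihilates $u_i$. Hence $\lambda_i\leq\Lambda(V_i(u))<2$, and $u_i$ is a multiple of $\psi_{V_i(u)}$. In particular, $|u|>0$ a.e.

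\step{2} Put $r_n=u_n-u$. Suppose that $r_n\not\to0$ in $L^4$. Then, along a subsequence, $\tau_{s_n}r_n\rightharpoonup v\neq0$ for some $s_n\in\R$. We combine the two pieces through their densities, as in \cite[Section~5]{TSL}, and set
\[
w_{i,n}^s=t_{i,n}\bigl(|u_i|^2+|\tau_sr_{i,n}|^2\bigr)^{1/2}.
\]
The factors $t_{i,n}\to1$ restore the masses and do not depend on $s$. Since $|r_n|^2\rightharpoonup0$ in $L^2$, we have $|u||r_n|\to0$ in $L^2$. Hence $(w_{i,n}^0)^2-|u_{i,n}|^2\to0$ in $L^2$. This gives $E(u)+E(r_n)\to m$, and $\Theta(w_n^0)<1$ for large $n$.

By the convexity inequality for gradients, uniformly in $s$,
\[
E(w_n^s)\leq m+o(1)-I_n(s),\qquad I_n(s)=\frac12\sum_{i,j}g_{ij}\int|u_i|^2|\tau_sr_{j,n}|^2\geq0 .
\]
For large $n$, the continuous function $s\mapsto\Theta(w_n^s)$ therefore never equals $1$. It follows that $w_n^{s_n}\in\cD$, so $I_n(s_n)\to0$. By Fatou's lemma, $|u||v|=0$ a.e., which contradicts Step~1.

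Thus $u_n\to u$ in $L^4$. Testing \eqref{eq:approx} with $u_{i,n}$ now gives
\[
\langle(H-\lambda_i)u_{i,n},u_{i,n}\rangle\to\langle(H-\lambda_i)u_i,u_i\rangle .
\]
Since $\lambda_i<2$, this form defines an equivalent norm on $\cH$. Hence $u_n\to u$ in $\cH^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
The pair $(w,w)$ solves the system exactly when $\sqrt{\mu+2\beta}\,w$ solves the scalar equation, with mass $(\mu+2\beta)\eps$. For small $\eps$, Corollary~\ref{cor:scalar} thus gives two solutions with equal components and different energies.

Let $v_\eps$ be the solution of Tang, Sun and Liu in \eqref{eq:TSL}, translated so that it is centered. In the definition of $m_0=m_0(\rho)$, take $Q/\sqrt M$ as the first component and let the second spread out by dilation. Then $K\to3$ and $B\to\mu/M$, so
\[
m_0\leq\frac{M^2}{2\mu^2}.
\]
Suppose that the components of $v_\eps$ are equal along a sequence $\eps\to0$. By \eqref{eq:poh} and \eqref{eq:GN},
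\[
K(v_\eps)-W(v_\eps)=3B(v_\eps)\leq\frac{2(\mu+2\beta)}{\sqrt3\,M}\,\eps^{1/2}\Bigl(\frac{K(v_\eps)}2\Bigr)^{3/2}.
\]
Multiplying by $\eps$ and using \eqref{eq:TSL}, we obtain $m_0\geq M^2/(\mu+2\beta)^2$. This is impossible, since $(\mu+2\beta)^2<2\mu^2$.

So $v_\eps$ has distinct components for small $\eps$, and exchanging them gives a fourth solution. Distinct centered solutions are not translates of each other.
\end{proof}

\section{Conclusion}

For all positive interaction coefficients, the masses that carry a positive solution of \eqref{eq:system} form the region on and below one continuous curve, given by \eqref{eq:formula}. At every point strictly below this curve there are a local minimizer and a mountain pass solution. Of the results of \cite{TSL}, the proof of Theorem~\ref{thm:main} uses none. They enter only in the comparison at small mass and in Proposition~\ref{prop:four}.

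We have not determined the exact number of positive solutions, which can exceed two. We do not know whether the solution at the threshold is unique, or whether $u^+$ has least energy among all solutions in the whole range. The Fourier argument uses the fact that $V_i(u)$ is linear in the densities, so general powers would need a different idea.

\end{document}
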